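\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn-thm}[thm]{Definition--Theorem}

\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title{A short proof of the Lefschetz theorem\\ for rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a smooth projective variety over $\mathbb C$ and $X^0\subset X$
a dense open set. One form of the Lefschetz theorem asserts that a general
curve section of $X$ carries the whole fundamental group of $X^0$.
Koll\'ar discovered that, if $X$ is rationally connected, suitable
{\it rational} curves can take the place of the curve sections. His first
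version \cite{Kol00} is in characteristic zero. The definitive one
\cite[Theorem 3]{Kol03} holds over every field, and a single family of
curves serves for all $X^0$ containing the base point.

The proof in \cite{Kol03} starts with many families of reducible curves
whose fundamental groups together generate $\pi_1(X^0)$. These are
smoothed, assembled into combs, smoothed, assembled with their conjugates
and smoothed once more. A semicontinuity theory for the fundamental groups
of fibers controls each step. The proof also needs $X$ to be simply
connected, which in positive characteristic is deduced from the theorem of
de~Jong and Starr \cite{dJS03}. A later approach through chains of curves
\cite{Kol14} covers more general families. When applied to the present
question it needs the same semicontinuity and simple connectedness, and a
suitable family still has to be constructed.

Here we write down {\it one} tree of rational curves over the ground field
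and prove that its deformations form the required family. The proof is a
count of the points in one fiber of a finite cover; fundamental groups of
fibers never appear. We also obtain simple connectedness directly, from the
Euler characteristic of an elliptic surface. Thus neither \cite{dJS03} nor
Hodge theory is used.

\begin{say}[Conventions]
Throughout, $k$ is a field, $K$ is an algebraic closure of $k$, and $X$ is a
smooth, projective, geometrically connected $k$-variety which is separably
rationally connected (SRC). Points are $K$-points unless we say otherwise.
On $\p^1$ we write $0=(0{:}1)$ and $\infty=(1{:}0)$. A map $a:\p^1\to X$ is
{\it very free} if $a^*T_X$ is ample.

We denote the algebraic fundamental group by $\pi_1$. For a morphism of
connected schemes, surjectivity on $\pi_1$ does not depend on the base
point.
\end{say}

\section{Statement of the results}

The main theorem is the following.

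\begin{thm}[{\cite[Theorem 3]{Kol03}}]\label{main}
For every $x\in X(k)$ there is a smooth, geometrically irreducible, open
$k$-subscheme $W\subset\Hom(\p^1,X,0\mapsto x)$ whose universal map
$F:W\times\p^1\to X$ satisfies the following.
\begin{enumerate}
\item $F:W\times\{\infty\}\to X$ is smooth. In particular $F$ is dominant.
\item Some $k$-compactification of $W$ has a smooth $k$-point.
\item Every $F_w$ is very free.
\item For every open set $X^0\subset X_K$ containing $x$ and every
$w\in W(K)$, the map
$\pi_1\bigl(F^{-1}(X^0),(w,0)\bigr)\to\pi_1(X^0,x)$ is onto.
\end{enumerate}
\end{thm}

A part of the same construction gives the version without a base point.

\begin{thm}[{\cite[Theorem 6]{Kol03}}]\label{free}
There are a smooth, geometrically irreducible $k$-variety $W$ and a smooth
$k$-morphism $F:W\times\p^1\to X$ such that every $F_w$ is very free and
$\pi_1\bigl(F^{-1}(X^0)\bigr)\to\pi_1(X^0)$ is onto for every dense open
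set $X^0\subset X_K$.
\end{thm}

The next result is equivalent to the case $X^0=X_K$ of (\ref{main}.4). It is
due to \cite{Cam91, KMM92} in characteristic zero and to Koll\'ar in
general, see \cite[3.6]{Deb03}.

\begin{thm}\label{sc}
$X_K$ is simply connected.
\end{thm}

\begin{rem}[Sources of the ideas]
Attaching conjugate curves to a contracted handle is the method of
\cite{Kol99}. From \cite[21--23]{Kol03} we take the idea of first reaching
every point in a general fiber of a cover and then following a curve to the
branch divisor. Bouquets of curves through a general point are used in
\cite[Remark 7]{Kol14} and \cite[Lemma 5.1]{JLR26} to make the fibers of an
evaluation map connected; see also \cite[Section 3]{TX26} for such families
over algebraically closed fields. What shortens the proof here is that the
curves of a single bouquet, all ending at $x$, play both roles in
Koll\'ar's argument.

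Letting a curve vary in moduli and then using properness is the strategy of
\cite{GHS03}. Tian and Xu \cite{TX26} apply it to cycles of very free curves
and their cyclic covers, in order to study $H^2(X,\mu_\ell)$. This is the
closest relative of our proof of (\ref{sc}). The computation which ends that
proof is the classical fact that an elliptic surface with a section and a
singular fiber has the same fundamental group as its base.
\end{rem}

\section{Trees and covers}

If $X$ is a point we take $W=\spec k$, so assume from now on that
$\dim X>0$. We recall the standard results that we use and prove two easy
lemmas.

\begin{say}[Standard results]\label{std}\
\begin{enumerate}
\item A smooth, projective, connected $K$-variety is SRC iff it has a very
free curve. Then any two distinct points are $a(0)$ and $a(\infty)$ for some
very free $a$ \cite[IV.3.7, IV.3.9]{Kol96}.

\item Let $C\to B$ be a flat projective family of nodal curves and
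$Q\subset C$ a possibly empty union of disjoint sections avoiding the nodes.
The restriction $\Hom_B(C,X\times B)\to\Hom_B(Q,X\times B)$ is smooth at
$f:C_b\to X$ if $H^1(C_b,f^*T_X(-Q))=0$ \cite[II.1.7]{Kol96}.

\item (Purity) A finite surjection from a normal variety to a smooth variety
is \'etale if it is \'etale over the complement of a closed set of
codimension $\geq 2$ \cite[X.3.1]{SGA1}.

\item Let $Z\to B$ be a smooth, projective, relatively minimal elliptic
surface over $K$ with a section $\Sigma$ and a singular fiber. Then $K_Z$
has degree $0$ on every component of every fiber, and
$\chi(\OO_Z)=-\Sigma^2>0$ \cite[Section 6]{SS10}.
\end{enumerate}
\end{say}

\begin{defn-thm}\label{moduli}
A {\it tree} is a connected, projective, nodal curve $C$ of arithmetic genus
$0$, with three distinct smooth points $p_0,p_1,p_\infty$ and a morphism
$f:C\to X$. It is {\it free} if $f^*T_X$ is globally generated; this can be
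checked on each component separately. It is {\it rigid} if its automorphism
group scheme is trivial.

Stable maps of a given degree form an algebraic stack with finite
stabilizers and a projective coarse moduli scheme \cite[2.8]{AO01}. Freeness
and rigidity are open conditions, and on the rigid locus the stack agrees
with its coarse moduli scheme. So free, rigid trees have a fine moduli
scheme $M$ over $k$, whose connected components are quasiprojective. For
$x\in X(k)$ let $M_x\subset M$ be the subscheme where $f(p_0)=x$.

If $C$ is smooth, the marked points identify it with $\p^1$. Hence the
smooth curves in $M$ (resp.\ $M_x$) form the open subscheme of free maps in
$\Hom(\p^1,X)$ (resp.\ $\Hom(\p^1,X,0\mapsto x)$).
\end{defn-thm}

\begin{lem}\label{trees}
Let $N$ be a connected component of $M$ or of $M_x$, with universal curve
$\CC\to N$ and universal map $\Phi:\CC\to X$.
\begin{enumerate}
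\item $N$ and $\CC$ are smooth over $k$, and smooth curves are dense in $N$.
\item Let $q\neq p_0$ be a smooth point of a tree in $N$, lying on a very
free component. Then $\Phi$ is smooth at $q$, and the very free maps
$\p^1\to X$ form a dense open subset of $N$.
\end{enumerate}
\end{lem}

Proof. Let $E$ be a vector bundle on a tree $C$ which is globally generated
on every component. Build up $C$ one component at a time, starting with the
one through $p_0$. This filters $E(-p_0)$ with quotients $E|_R(-1)$, one for
each component $R\cong\p^1$. Therefore $H^1(C,E(-p_0))=0$.

First take $E=f^*T_X$. By (\ref{std}.2), $N$ is smooth over the deformation
space of the pointed curve $C$. That space, its universal curve and its
general member are all smooth, which gives (1).

For (2) take $E=f^*T_X(-q)$, so that $H^1(C,f^*T_X(-p_0-q))=0$. Then the
first order deformations of $f$ fixing $f(p_0)$ move $f(q)$ in every
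direction, hence $d\Phi$ is onto at $q$. The vanishing persists for nearby
pairs $(C,q)$, and for $C=\p^1$ it says that $f$ is very free. \qed

\begin{lem}\label{covers}
Let $V$ be a smooth, irreducible $K$-variety and $\Phi:V\to X_K$ a morphism.
Let $X^0\subset X_K$ and $V^0\subset\Phi^{-1}(X^0)$ be nonempty open sets
such that $\pi_1(V^0)\to\pi_1(X^0)$ is not onto. Then $\Phi$ factors as
$$
V\stackrel{\phi}{\longrightarrow}Y\stackrel{g}{\longrightarrow}X_K
$$
where $Y$ is normal and irreducible, and $g$ is finite of degree $d>1$ and
\'etale over $X^0$. If $\Phi$ is smooth at $v$, then $g$ is \'etale at
$\phi(v)$.
\end{lem}

Proof. The image of $\pi_1(V^0)$ is compact, so it lies in a proper open
subgroup of $\pi_1(X^0)$. Thus $V^0\to X^0$ lifts to a connected \'etale
cover $Y^0\to X^0$ of degree $d>1$. Let $Y$ be the normalization of $X_K$ in
$Y^0$. The lifting extends to $V$, since $V$ is normal and $g$ is finite.

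If $\Phi$ is smooth at $v$, it has a section through $v$ over a connected
\'etale neighborhood $X'$ of $\Phi(v)$. Composing with $\phi$ gives a
section of $Y\times_{X_K}X'\to X'$. Its image is an irreducible component of
a normal scheme, hence open. So $g$ is \'etale at $\phi(v)$. \qed

\section{Proofs of the theorems}

We first construct the tree and prove (\ref{main}) and (\ref{free}). The
proof of (\ref{sc}), given in (\ref{pf.sc}), is independent of these and
uses only (\ref{std}).

\begin{say}[Idea of the proof of (\ref{main})]
Join $x$ to a general point $u\in X$ by several very free curves, which are
permuted among themselves as $u$ moves around in $X$. Glue them together at
$u$ to get a star $S_u$. The star can be hung from $x$ by the tip of any one
of its rays. Moving $u$ changes that ray, but it brings back the same star
and it stays in the same component of the moduli space.

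Assume that the curves in this component lift to a cover $Y\to X$ of degree
$d$. As we change the ray, the center of the star visits all $d$ points
above $u$. So $S_u$ has $d$ different liftings. These will account for every
point of $Y$ above the rays, leaving no room for ramification.
\end{say}

\begin{say}[Main construction]\label{const}\

{\it Step 1: Rays.} Consider the open subscheme of $\Hom(\p^1,X,0\mapsto x)$
consisting of very free maps with nonzero derivative at $\infty$. On it the
evaluation $a\mapsto a(\infty)$ is smooth by (\ref{std}.2). Its image
contains every point $z\neq x$. Indeed, join $x$ to $z$ by a very free curve
and precompose with $s\mapsto s^2$. The resulting map $a$ has
$H^1(\p^1,a^*T_X(-3))=0$, so its deformations with both end points fixed
move the derivative at $\infty$ in every direction.

By quasi-compactness, there is an open subscheme $A$ of finite type whose
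image still contains $X\setminus\{x\}$.

\smallskip
{\it Step 2: Stars.} Set $L=k(X)$. Every connected component of $A$ is
smooth over $X$, so its generic fiber has a point over a finite separable
extension of $L$. Choose one such point for each component, and take five
copies of each. We get a finite \'etale $L$-scheme $T_L$ of degree $n\geq5$
with a map to $A$.

Call a set of $n$ points of $\p^1$ {\it general} if it avoids $0,1,\infty$
and no nontrivial automorphism of $\p^1$ preserves it. This is a dense open
condition, since the symmetric group acts faithfully on $M_{0,n}$ for
$n\geq 5$. The maps $T_L\to{\mathbb A}^1_L$ are the rational points of an
affine $n$-space over the infinite field $L$. Hence one of them embeds $T_L$
as a general set.

Spread this out over a dense open set $U\subset X$. We obtain a closed
subscheme $T\subset U\times\p^1$, such that the projection $e:T\to U$ is
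finite and \'etale and every fiber $T_u\subset\p^1$ is general, and a
$k$-morphism
$$
T\to A,\quad t\mapsto a_t,\qquad\mbox{with}\quad a_t(\infty)=e(t),
$$
whose image meets every connected component of $A$.

For $u\in U$, the {\it star} $S_u\to X$ consists of a {\it core} $\p^1$,
contracted to $u$, and the {\it rays} $a_t$ for $t\in T_u$. The point
$\infty$ of the ray $a_t$ is glued to the point $t$ of the core. The stars
form a flat family over $U$, namely $U\times\p^1$ and $T\times\p^1$ glued
along $T$.

\smallskip
{\it Step 3: Trees.} Since $T$ is smooth, it has a point over a finite
separable extension $k(\alpha)$ of $k$. Enlarging the extension if
necessary, we may assume that $\alpha\neq0,1$. Thus $P=\spec k(\alpha)$ is a
closed subscheme of $\p^1\setminus\{0,1,\infty\}$ with a $k$-morphism
$\tau:P\to T$. Let $\alpha_1,\dots,\alpha_r$ be the $K$-points of $P$.

For $t_1,\dots,t_r\in T(K)$ define a tree $C(t_1,\dots,t_r)$ as follows.
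Take a {\it handle} $\p^1$, marked at $0,1,\infty$ and contracted to $x$. At
$\alpha_i$ attach a copy of the star $S_{e(t_i)}$, by the point $0$ of its
ray $a_{t_i}$. These trees form a flat family over $T_K^r$. The member
$$
C^*=C\bigl(\tau(\alpha_1),\dots,\tau(\alpha_r)\bigr)
$$
is defined over $k$, being the union of $\p^1_k$ and a star over $P$, glued
along $P$.
\end{say}

\begin{lem}\label{props}
Notation as in (\ref{const}).
\begin{enumerate}
\item The trees $C(t_1,\dots,t_r)$ are free and rigid, so they belong to
$M_x$.
\item If $D\subset X_K$ is a prime divisor and $x\notin D$, then every star
has a ray which meets $D$.
\end{enumerate}
\end{lem}

Proof. Every component is contracted or very free, so the trees are free. An
automorphism fixes the handle pointwise, hence it maps each star, and its
core, to itself. It fixes the core pointwise since $T_u$ is general. So it
maps each ray to itself, fixing $\infty$. As $a_t$ is unramified at
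$\infty$, the automorphism is the identity near that point, hence on the
whole ray. An infinitesimal automorphism is a vector field which vanishes at
the nodes and the marked points and is killed by $df$. It is zero on the
handle and the cores, which contain at least three such points, and on the
rays, where $df\neq0$. This proves (1).

Some $a\in A(K)$ has $a(\infty)\in D$. Since $a(0)\notin D$, the degree of
$a^*\OO(D)$ is positive, and this holds on the whole connected component
$A'\subset A_K$ containing $a$. The image of $T_K$ is Galois invariant, so it
meets $A'$. Thus some connected component of $T_K$ maps into $A'$. Being
finite and \'etale over $U_K$, that component meets every $T_u$. \qed

\begin{say}[Proof of (\ref{main})]\label{pf.main}
Let $N\subset M_x$ be the connected component containing $C^*$. It is
smooth, connected and has a $k$-point, hence it is geometrically
irreducible. By (\ref{trees}.2), the very free maps $\p^1\to X$ form a dense
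open subset $W\subset N$, which is also open in $\Hom(\p^1,X,0\mapsto x)$.
Now (\ref{main}.3) holds by definition and (\ref{main}.1) follows from
(\ref{std}.2). Any projective closure of $N$ gives (\ref{main}.2).

Assume that (\ref{main}.4) fails for some $X^0$. Apply (\ref{covers}) to the
universal curve $\CC_K$ over $N_K$ and its open subset $F^{-1}(X^0)$. We get
a factorization
$$
\Phi:\CC_K\stackrel{\phi}{\longrightarrow}Y
\stackrel{g}{\longrightarrow}X_K,\qquad d=\deg g>1.
$$
By (\ref{sc}), $g$ is not \'etale. By purity, its branch locus contains a
prime divisor $D$. Note that $D\cap X^0=\emptyset$.

Let $T'\subset T_K$ be the connected component containing $\tau(\alpha_1)$.
The trees
$$
C_t=C\bigl(t,\tau(\alpha_2),\dots,\tau(\alpha_r)\bigr),\qquad t\in T',
$$
form a connected family containing $C^*$, so they lie in $N_K$. Since $g$ is
finite, $\phi$ contracts the core of the first star of $C_t$ to a point
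$\psi(t)$. This defines a morphism $\psi:T'\to Y$ with $g\circ\psi=e$. It is
dominant, because $e$ is dominant and $Y$ is irreducible of dimension
$\dim X$.

Fix a general point $u\in U_K\cap X^0$. Then each of the $d$ points
$y_1,\dots,y_d$ of $g^{-1}(u)$ is of the form $y_i=\psi(s_i)$ with
$s_i\in T'\cap T_u$. The first star of every $C_{s_i}$ is the {\it same}
star $S_u$. Restricting $\phi$ to it, we obtain liftings
$$
\phi_1,\dots,\phi_d:S_u\to Y\qquad\mbox{with}\quad
\phi_i(\mbox{core})=y_i.
$$

By (\ref{props}.2), some point $q$ on some ray $R\subset S_u$ maps to a point
$z\in D$. The points $0,\infty\in R$ map to $x,u\in X^0$, so $q$ is neither
of them. Hence $q$ is a smooth point of each $C_{s_i}$, and by
(\ref{trees}.2) and (\ref{covers}), $g$ is \'etale at each $\phi_i(q)$.

These $d$ points are distinct. Indeed, if $\phi_i(q)=\phi_j(q)$ then, $g$
being \'etale there, $\phi_i$ and $\phi_j$ agree near $q$. So they agree on
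$R$, and $y_i=y_j$. On the other hand $g^{-1}(z)$ has at most $d$ points:
since $X$ is normal, a function separating them satisfies a monic equation
of degree $\leq d$ over $\OO_{X_K,z}$.

Thus $g$ is \'etale at every point above $z$, contrary to $z\in D$. \qed
\end{say}

\begin{say}[Proof of (\ref{free})]
Let $A\subset\Hom(\p^1,X)$ be a nonempty open subscheme of finite type
consisting of very free maps with nonzero derivative at $\infty$. (Such maps
exist by Step 1 of (\ref{const}), applied over $K$.) Form the stars $S_u$ as
in Step 2 and mark the points $0,1,\infty$ of the core. As in
(\ref{props}.1), these are free, rigid trees, so we get a $k$-morphism
$U\to M$.

The connected component $N\subset M$ containing its image is smooth, and it
is geometrically connected because $U$ is. Let $W\subset N$ be the dense open
set of very free maps (\ref{trees}.2). Then $F:W\times\p^1\to X$ is smooth by
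(\ref{std}.2).

Over $U$ the map $\Phi:\CC\to X$ has the section $u\mapsto(S_u,p_0)$. If
$\Phi$ factors through an irreducible finite cover $Y\to X_K$, then that
cover has a rational section, so its degree is $1$. Surjectivity now follows
from (\ref{covers}). \qed
\end{say}

\begin{say}[Proof of (\ref{sc})]\label{pf.sc}
We work over $K$. Let $g:Y\to X$ be a connected finite \'etale cover of
degree $>1$. Very free curves lift to $Y$ and $T_Y=g^*T_X$, so $Y$ is SRC. By
(\ref{std}.1) there is a very free $a:\p^1\to Y$ such that $a(0)$ and
$a(\infty)$ are distinct points in the same fiber of $g$.

Consider the projective plane cubics
$$
\Gamma_\lambda:\quad \eta^2+\xi\eta=\xi^3+\lambda,
\qquad\lambda\in{\mathbb A}^1.
$$
In every characteristic the total space and the general fiber are smooth,
and $\Gamma_0$ is $\p^1$ with $0$ and $\infty$ identified to a node. So
$g\circ a$ descends to $f:\Gamma_0\to X$. The sections of $f^*T_X$ vanishing
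at the node form the direct image of $a^*T_Y(-0-\infty)$, which has no
$H^1$. Hence $H^1(\Gamma_0,f^*T_X)=0$, and by (\ref{std}.2) $f$ extends over
an \'etale neighborhood of $\lambda=0$.

Pass to the relatively minimal projective model. We get an elliptic surface
$Z\to B$ with a section $\Sigma$ and a fiber $\Gamma_0$, and a rational map
$Z\dashrightarrow X$ which is defined along $\Gamma_0$ and restricts to $f$.
Since $X$ is projective, the map is defined outside a finite set. By purity,
the pull-back of $Y$ extends to a finite \'etale cover $\tilde Z\to Z$. After
replacing $B$ by a connected finite \'etale cover, we may assume that
$\tilde Z$ is trivial over $\Sigma$.

Let $Z'$ be a connected component of $\tilde Z$, of degree $m$ over $Z$. It
contains a section $\Sigma'$ lying over $\Sigma$. So the generic fiber of
$Z'\to B$ is geometrically connected and, being \'etale over an elliptic
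curve, it is elliptic. The fiber over $\Gamma_0$ is singular. Since $K_{Z'}$
is the pull-back of $K_Z$, no fiber contains a $(-1)$-curve. Finally,
$\Sigma'$ and $\Sigma$ have isomorphic normal bundles. Noether's formula and
(\ref{std}.4) give
$$
m\,\chi(\OO_Z)=\chi(\OO_{Z'})=-(\Sigma')^2=-\Sigma^2=\chi(\OO_Z)>0.
$$
Thus $m=1$ for every $Z'$, and $Y\times_X\Gamma_0\to\Gamma_0$ is a trivial
cover. Therefore every lifting of $g\circ a$ to $Y$ factors through
$\Gamma_0$. This contradicts $a(0)\neq a(\infty)$. \qed
\end{say}

\begin{rem}
The supplements listed in \cite[Remark 4]{Kol03} come out of the same
construction. The proofs allow us to replace $W$ by any dense open subset.
By \cite[II.3.14]{Kol96} we may therefore assume that every $F_w$ is an
immersion if $\dim X=2$ and an embedding if $\dim X\geq3$.

Given $c\geq0$, use $s\mapsto s^{c+2}$ in Step 1 and keep only the rays for
which $a^*T_X(-c)$ is ample. Taking $E=f^*T_X(-(c+1)q)$ in the proof of
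(\ref{trees}) shows that $F_w^*T_X(-c)$ is ample for general $w$.

Lastly, embedded pairs $(X,x)$ of given degree and dimension are
parametrized by a scheme of finite type over $\mathbb Z$. The data
$A,U,T,P$, chosen over a generic point, spread out over an open set.
Noetherian induction then bounds the degree of the curves $F_w$.
\end{rem}

\section{Application to large fields}

In arithmetic applications one needs individual curves. These also follow
without any semicontinuity theory. Recall that $k$ is {\it large} if the
$k$-points are Zariski dense in every irreducible $k$-variety which has a
smooth $k$-point.

\begin{cor}[{cf.\ \cite[Corollary 5 and Section 4]{Kol03}}]
Notation as in (\ref{main}). Let $G$ be the quotient of $\pi_1(X^0,x)$ by an
open normal subgroup. Then
$$
\pi_1\bigl(F_w^{-1}(X^0),0\bigr)\to G
$$
is onto for all $w$ in a dense open subset of $W_K$. If $k$ is large, this
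subset contains a Zariski dense set of points of $W(k)$.
\end{cor}

Proof. Let $Y^0\to X^0$ be the Galois cover with group $G$, and $y$ a point
above $x$. By (\ref{main}.4), $F^{-1}(X^0)\times_{X^0}Y^0$ is connected. It
is smooth over $W_K$ and has the section $w\mapsto(w,0,y)$. Its generic fiber
is thus smooth and connected with a rational point, hence geometrically
irreducible. So the fibers over a dense open set are irreducible, which is
the first claim. The second follows from (\ref{main}.2). \qed

\end{document}
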